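\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\fa{\mathfrak a}

\begin{document}

\title{Decay of the Pulsations of Rotating Relativistic Stars\\ at the Mass-Shedding Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the quasi-radial and other acoustic pulsations of a uniformly rotating relativistic star at the end of its equilibrium sequence, in linear theory and in a fixed spacetime. We prove that at the mass-shedding limit the spectrum contains an absolutely continuous half-line. Its threshold is set by the polytropic index at the surface and by two epicyclic frequencies, and we bound it from both sides in closed form. Apart from a countable set of exceptional frequencies, pulsations above the threshold leave the bulk of the star and run into its equatorial edge. If the effective gravity at the equator is of order $\delta$, the fraction of their energy in the bulk, averaged over a time $T$, is at most $C(1/T+1/\ln\delta^{-1})$. At the limit itself, generic perturbations grow exponentially at the edge, although their energy is conserved. We also derive the law by which the mode frequencies crowd together as the limit is approached.
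\end{abstract}

\section{Introduction}

Neutron stars formed in core collapse or in mergers can rotate rapidly, and their axisymmetric pulsations emit gravitational waves. Stergioulas, Font and Kokkotas \cite{SFK} evolved rotating stars in a fixed spacetime (the Cowling approximation) and extracted three quasi-radial frequencies, up to 84\% of the mass-shedding rate. They observed that rotation lowers these frequencies and brings them closer together.

Later computations came nearer to the limit. They found avoided crossings, and eigenfunctions that acquire additional nodes near the equatorial plane \cite{YE,FDGS}. Stergioulas, Apostolatos and Font \cite{SAF} found that pulsations near the limit are damped by mass shedding and surface shocks, a non-linear effect. The Cowling approximation has since been relaxed \cite{DSF} and removed \cite{GS}, and viscosity has been included \cite{PF}. These studies are numerical, and they describe the acoustic pulsations by discrete modes. To our knowledge, the spectrum at the limit itself has not been determined.

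We show here that the discrete description fails there. The sound speed vanishes linearly with the distance from the equatorial edge, so a wave needs an infinite time to reach the edge and is not reflected. The spectrum becomes continuous (Theorem \ref{t1}). The bulk of the star loses its pulsation energy, whatever the amplitude, according to an estimate that is uniform along the last part of the sequence (Theorem \ref{t2}, our main result). The crowding of frequencies noticed in \cite{SFK} continues without bound (Theorem \ref{t3}). The results hold for every azimuthal number and require neither slow rotation nor weak gravity. We report no simulations.

The closest physical idea is that of Springer and Shaviv \cite{SS}. They argued that high-frequency waves leak out of a Roche-lobe-filling star through its atmosphere near the Lagrange point, and that such waves form a continuum. For a smooth surface with vanishing sound speed, a model acoustic operator has a discrete spectrum with a known Weyl law \cite{CDHT}. Cusps produce continuous spectrum in other wave problems \cite{NT}, and blunted cusps produce descending eigenvalues \cite{NPT}. Logarithmic counting laws are familiar from inverse-square potentials \cite{KS}. We use the elimination of the velocity of \cite{IL}, the logarithmic coordinate of \cite{Kon}, and the idea behind Kato's smoothing estimates \cite{Kato}.

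\section{Equilibrium Configurations}
\label{eq}

We consider stationary, axisymmetric, circular spacetimes with equatorial symmetry, containing a fluid that rotates uniformly with angular velocity $\Omega$. In corotating coordinates the metric can be written as
\be
ds^2=e^{2U}\left[-(dt+A)^2+\gamma_{ij}dx^idx^j\right],\qquad A=A_\phi\,d\phi .
\ee
Lengths, gradients and volumes will refer to $\gamma$. The slices of constant $t$ are spacelike, which means $|A|<1$. The antisymmetric tensor $F=dA$ has eigenvalues $0$ and $\pm i\kappa(x)$. The Coriolis frequency $\kappa(x)$ reduces to $2\Omega$ in the Newtonian limit. In equilibrium, the logarithm of the specific enthalpy $h$ is $H=\mathrm{const}-U$.

We make three assumptions.
\begin{enumerate}
\item[(A1)] The fluid is barotropic. Its sound speed $c$, given by $c^{-2}=d\ln\rho_0/dH$, is continuous and satisfies $0<c\le1$ for $H>0$. For some $N>0$, as $H\to0$,
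\[
\rho_0=\mathrm{const}\cdot H^N(1+O(H)),\qquad c^2=(H/N)(1+O(H)).
\]
The polytropes of \cite{SFK} have this behavior.
\item[(A2)] The limiting star is a bounded component of $\{H>0\}$. On its surface $\nabla H\ne0$, except at the equator. There $H$ has a non-degenerate saddle in the meridional plane, and the star fills the inner of the two wedges where $H>0$.
\item[(A3)] Near the closure of the limiting star, the fields $H,U,A,\gamma$ of the sequence are bounded in $C^{2,\alpha}$ for some $0<\alpha\le1$, and converge in $C^2$. Before the limit, $H<0$ at the saddle, and the star is the component of $\{H>0\}$ that converges to the limiting star.
\end{enumerate}
This is the usual picture of the mass-shedding limit \cite{FS}. We assume it for self-gravitating sequences. The Einstein equations are not needed for the theorems.

A simple family satisfies (A2) and (A3) exactly. Take a smooth static spherical metric with $g_{tt}=-e^{2\nu}$ and areal radius $R$. Suppose that $\Omega_{\rm orb}^2=(e^{2\nu})'/2R$ is positive and has negative derivative for $R>0$, and put $\Omega=\Omega_{\rm orb}(R_c)$. With $\vartheta$ the colatitude, $e^{2U}=e^{2\nu}-\Omega^2R^2\sin^2\vartheta$ has positive radial derivative for $0<R<R_c$, and a non-degenerate saddle on the equator at $R_c$. Filling its level sets up to the saddle gives a relativistic Roche sequence.

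For each member of a sequence, let $a$ and $-b$ be the meridional eigenvalues of the Hessian of $H$ at the saddle, so that $a,b>0$. Let $\kappa$ be the Coriolis frequency there. Let $\kappa_*$ be the maximum of $\kappa(x)$ over the closure of the limiting star. We fix a unit of length and define $\delta\ge0$ and $L$ by
\be
H(\text{saddle})=-\tfrac12a\delta^2,\qquad L=\ln(1/\delta).
\ee
The limiting star has $\delta=0$ and $L=\infty$.

Take meridional coordinates $(x_1,z_1)$ centered and orthonormal at the saddle, with $x_1$ pointing inward, and put $d^2=x_1^2+z_1^2$. The remainder $\mathcal R$ of the quadratic Taylor expansion of $H$ is $O(d^{2+\alpha})$, and $\nabla\mathcal R=O(d^{1+\alpha})$. Hence
\[
x=x_1\left(1+2\mathcal R/ad^2\right)^{1/2},\qquad z=z_1\left(1-2\mathcal R/bd^2\right)^{1/2}
\]
are $C^1$ coordinates, with Jacobian matrix $1+O(d^\alpha)$. In them we have exactly
\be
H=\tfrac12(a\xi^2-bz^2),\qquad \xi=(x^2-\delta^2)^{1/2}.
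\ee
The equator is at $x=\delta$, where the effective gravity is $a\delta(1+o(1))$.

Put $r=(\xi^2+z^2)^{1/2}$ and fix a small $r_0$. For $n\ge1$, \emph{shell $n$} is the part of the star with $r_0e^{-n}\le r<r_0e^{1-n}$. Shell $0$ is the rest of the star, which we call the bulk. Near the equator $c\le Cr$.

The constants $a,b,\kappa$ have a direct meaning. A free particle near the saddle has the epicyclic frequencies $\Omega_r^2=\kappa^2-a$ and $\Omega_z^2=b$. If the Ricci tensor vanishes at the saddle, as it does for a self-gravitating star, the Raychaudhuri equation for the corotating observers gives $a-b=\kappa^2/2$. In that case
\be
\kappa^2=2(\Omega_r^2+\Omega_z^2),\qquad a=\Omega_r^2+2\Omega_z^2,\qquad b=\Omega_z^2 .
\label{epi}
\ee

\section{Linearized Hydrodynamic Equations}

Let $w$ be the Eulerian perturbation of $H$. Write the perturbed four-velocity as $e^{-U}[\partial_t+v^i(\partial_i-A_i\partial_t)]$. To first order, the one-form $hu$ is then a constant multiple of $-(1+w)(dt+A)+v_idx^i$. The conservation of rest mass and the Euler equation $u\cdot d(hu)=0$ become
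\begin{align}
\partial_t(w-c^2A\cdot v)+c^2\mu^{-1}\mathrm{div}(\mu v)&=0,\label{lin1}\\
\partial_t(v-Aw)+\nabla w+Fv&=0,\label{lin2}
\end{align}
where $\mu=e^{3U}\rho_0$. The energy of $y=(w,v)$ is
\be
\|y\|^2=\int\mu\left(\frac{|w|^2}{c^2}-2\,\mathrm{Re}(\bar w\,A\cdot v)+|v|^2\right)dV .
\ee
Since $c|A|<1$, this is equivalent to the squared norm of $L^2(\mu/c^2)\oplus L^2(\mu)$. We write $e_n(y)$ for the energy in shell $n$. Restriction to a shell is an orthogonal projection for the energy.

Let $\mathcal V$ be the space of $w\in L^2(\mu/c^2)$ with $\nabla w\in L^2(\mu)$. The gradient is a closed operator on this domain, and we define $-c^2\mu^{-1}\mathrm{div}(\mu\,\cdot)$ as its adjoint. This is the free-surface condition: no mass flux crosses the surface, and $w$ is not prescribed there. The operator
\[
\mathcal Ty=-i\left(c^2\mu^{-1}\mathrm{div}(\mu v),\ \nabla w+Fv\right)
\]
is then self-adjoint, and $\mathcal By=(w-c^2A\cdot v,\ v-Aw)$ is bounded, positive and invertible. So $\cL=\mathcal B^{-1}\mathcal T$ is self-adjoint for the energy, and the solutions are $y(t)=e^{-it\cL}y(0)$.

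We fix an azimuthal number $m$ and take all fields proportional to $e^{im\phi}$. Quasi-radial pulsations have $m=0$. Frequencies $\sigma$ refer to the corotating frame. Complex conjugation reverses the signs of $\sigma$ and $m$, so it suffices to treat $\sigma>0$.

From now on $\sigma$ ranges over a compact subset of $(\kappa_*,\infty)$ and $\delta$ is small. Constants $C$ may depend on this subset, on $m$ and on the sequence, but not on $\sigma$, $\delta$ or $n$.

The matrix $G=(\sigma+iF)^{-1}$ is Hermitian and positive. Put $D=\nabla+i\sigma A$. Suppose that $(\cL-\sigma)y=f$, and write $\mathcal Bf=(g_0,g)$. The vector part of this equation is
\be
v=-G(iDw+g).
\label{vel}
\ee
The scalar part then says that, for all $\psi\in\mathcal V$,
\be
Q_\sigma(w,\psi):=\int\mu\left(\overline{D\psi}\cdot GDw-\frac{\sigma w\bar\psi}{c^2}\right)
=\int\mu\left(\frac{g_0\bar\psi}{c^2}+i\,\overline{D\psi}\cdot Gg\right).
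\label{weak}
\ee
Conversely, a solution $w\in\mathcal V$ of (\ref{weak}) gives a solution $y$ in the domain of $\cL$. By (\ref{vel}), on any region the energy of $y$ and the squared $\mathcal V$-norm of $w$ bound each other, up to the energy of $f$ on that region. We write $Q_\sigma[w]=Q_\sigma(w,w)$, and similarly for other forms.

\section{Analytical Methods}

\subsection{The regular part of the surface}

The \emph{index} of a form is the largest dimension of a subspace on which it is negative.

\begin{lemma}\label{l1}
Let $H$ be $C^2$ near a compact set $Z$ in Euclidean space, with $|H|+|\nabla H|>0$ on $Z$. For each $\epsilon>0$ there are finitely many cubes $\mathcal C_i$, compactly contained in $\{H>0\}$, such that
\be
\int H^{N-1}|w|^2\le\epsilon\int H^N|\nabla w|^2+C_\epsilon\sum_i\Big|\int_{\mathcal C_i}w\Big|^2 .
\label{hardy}
\ee
This holds for all $w$ on $\{H>0\}$ that vanish outside $Z$ and for which the weighted integrals are finite. The number of cubes and $C_\epsilon$ are uniform when the hypotheses are.
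\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff equal to $1$ below $1/2$ and to $0$ above $1$, and let $\eta>0$ be small. The divergence of
\[
(H^N-\tau^N)_+\,\zeta(H/\eta)\,|w|^2\nabla H
\]
integrates to zero. Let $\tau\downarrow0$. Where $H<\eta$, the gradient of $H$ is bounded below, and
\[
H^N|w||\nabla w|\le\sqrt\eta\,(H^{N-1}|w|^2+H^N|\nabla w|^2).
\]
After absorbing the small terms we obtain
\[
\int_{H<\eta/2}H^{N-1}|w|^2\le C\sqrt\eta\int H^N|\nabla w|^2+C\int_{H\ge\eta/2}H^{N-1}|w|^2 .
\]
Cover $Z\cap\{H\ge\eta/2\}$ by small non-overlapping cubes in $\{H>\eta/4\}$, and apply the Poincar\'e inequality on each.
\end{proof}

Thus $\mathcal V$ embeds compactly in $L^2(\mu/c^2)$ away from the edge. Also, for each $\Lambda$, the form $\int(H^N|\nabla w|^2-\Lambda H^{N-1}|w|^2)$ has uniformly bounded index on functions as in the lemma.

\subsection{The equatorial edge}

Define $s$ and $\theta$ by
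\be
\xi\sqrt{\sigma^2-\kappa^2}=e^{-s}\cos\theta,\qquad \sigma z=e^{-s}\sin\theta .
\ee
Then $e^{-s}$ is comparable to $r$, and
\[
H=e^{-2s}q(\theta),\qquad
q=\frac12\left(\frac{a\cos^2\theta}{\sigma^2-\kappa^2}-\frac{b\sin^2\theta}{\sigma^2}\right).
\]
The star occupies the interval $|\theta|<\theta_0$ on which $q>0$. For functions on this interval put
\begin{gather}
(u,\chi)=\int q^Nu\bar\chi\,d\theta,\qquad |u|_0^2=(u,u),\qquad
|u|_1^2=\int\left(q^N|u_\theta|^2+q^{N-1}|u|^2\right)d\theta,\nonumber\\
\fa(u,\chi)=\int\left[q^N(u_\theta\bar\chi_\theta+N^2u\bar\chi)-Nq^{N-1}u\bar\chi\right]d\theta .
\end{gather}
By Lemma \ref{l1}, $\fa[u]+\Lambda|u|_0^2$ is equivalent to $|u|_1^2$ for a large $\Lambda$. The form $\fa$ has eigenvalues $\lambda_0\le\lambda_1\le\dots\to\infty$, with eigenfunctions $Y_j$ orthonormal for $(\cdot,\cdot)$.

Write $w=e^{Ns}u$ and $\psi=e^{Ns}\chi$, and put $\cE_u(s)=|u_s|_0^2+|u|_1^2$. The integral of $\cE_u$ over a range of $s$ below $L$ is equivalent to the squared $\mathcal V$-norm of $w$ over that range.

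\begin{lemma}\label{l2}
Fix a large $s_0$. Suppose that $u$ or $\chi$ is supported in a compact part of $s_0\le s\le L-s_0$ and vanishes at its ends. Then, up to a positive constant factor,
\be
Q_\sigma(w,\psi)=\int\left[(u_s,\chi_s)+\fa(u,\chi)+\mathfrak r_s(u,\chi)\right]ds .
\label{cyl}
\ee
The remainder $\mathfrak r_s$ is sesquilinear in $(u,u_s)$ and $(\chi,\chi_s)$ at fixed $s$, and
\[
|\mathfrak r_s|\le\omega(s)\sqrt{\cE_u\cE_\chi},\qquad
\omega(s)=C\left(e^{-\alpha s}+e^{-\alpha(L-s)}\right).
\]
\end{lemma}

\begin{proof}
By equatorial symmetry, $F$ at the saddle couples only the radial and azimuthal directions. Therefore $G_{xx}=\sigma/(\sigma^2-\kappa^2)$, $G_{zz}=1/\sigma$ and $G_{xz}=0$ there.

Freezing the coefficients at the saddle causes a relative error $O(r^\alpha)$. The azimuthal component of $Dw$ is $O(|w|)=O(r|w|/c)$, so dropping it causes a relative error $O(r)$. Replacing $x$ by $\xi$ in the derivatives and in the measure causes a relative error $O(\delta^2/r^2)$.

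What remains is a constant multiple of
\be
\int\left[H^N\left(\frac{w_\xi\bar\psi_\xi}{\sigma^2-\kappa^2}+\frac{w_z\bar\psi_z}{\sigma^2}\right)-NH^{N-1}w\bar\psi\right]d\xi\,dz .
\label{model}
\ee
In the variables $(s,\theta)$ the integrand is proportional to
\[
q^N\left[(u_s+Nu)\overline{(\chi_s+N\chi)}+u_\theta\bar\chi_\theta\right]-Nq^{N-1}u\bar\chi .
\]
The cross terms form the total derivative $Nq^N\partial_s(u\bar\chi)$.
\end{proof}

\subsection{Threshold frequencies}

The edge thus acts as a waveguide of length $L$. Channel $j$ is \emph{open} if $\lambda_j<0$, and it then carries waves $e^{\pm ik_js}Y_j$. We define
\be
k_j=\sqrt{\max(-\lambda_j,0)},\qquad K(\sigma)=\sum_jk_j,\qquad
\sigma_c=\inf\{\sigma>\kappa:\lambda_0(\sigma)<0\}.
\ee
A \emph{threshold} is a frequency $\sigma>\kappa$ at which some $\lambda_j$ vanishes. All these quantities depend only on $N,a,b,\kappa$, and not on $m$.

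\begin{lemma}\label{l3}
The $\lambda_j$ are continuous in $(\sigma,a,b,\kappa)$. There are finitely many thresholds below any given frequency. The function $K$ vanishes below $\sigma_c$ and increases strictly above it. Moreover
\be
\kappa^2+\frac{(2N-1)_+^2}{8N}\,a\ \le\ \sigma_c^2\ \le\ \kappa^2+\frac{N^2}{2N+1}\,a ,
\label{bounds}
\ee
and
\be
k_0^2\ge(2N+1)(\sigma^2-\kappa^2)/a-N^2 .
\label{k0}
\ee
\end{lemma}

\begin{proof}
After rescaling $\theta$ by $\theta_0$, the weights for nearby parameters have ratios uniformly close to $1$. Continuity follows from the min-max principle.

For real $k$, write the function $e^{(N-ik)s}u(\theta)$ as $\xi^{-N+ik}\Phi(\tau)$, where $\tau=\sqrt{b/a}\,z/\xi\in(-1,1)$. For this function the integrand of (\ref{model}) is homogeneous of degree $-2$. Its integral per unit logarithmic scale can be computed in either set of variables. With $P=1-\tau^2$, this shows that $\fa[u]+k^2|u|_0^2$ is a positive multiple of
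\be
\int_{-1}^1\left\{P^N\left[\frac{a\,|(N-ik)\Phi+\tau\Phi'|^2}{\sigma^2-\kappa^2}+\frac{b\,|\Phi'|^2}{\sigma^2}\right]-2NP^{N-1}|\Phi|^2\right\}d\tau .
\label{fixed}
\ee
The domain of this form does not depend on $\sigma$, and the form decreases strictly with $\sigma$ for each $\Phi\ne0$. By min-max, once $\lambda_j\le0$ it decreases strictly with $\sigma$. This proves the statements about the thresholds and $K$.

Next take $\Phi=1$ and use $\int P^N=\frac{2N}{2N+1}\int P^{N-1}$. The form (\ref{fixed}) is then negative when $\sigma^2-\kappa^2>a(N^2+k^2)/(2N+1)$. This gives (\ref{k0}) and the upper bound in (\ref{bounds}).

For the lower bound, let $N>1/2$ and use the identity
\[
2P^{N-\frac12}\,\mathrm{Re}\,\bar\Phi(N\Phi+\tau\Phi')=\left(\tau P^{N-\frac12}|\Phi|^2\right)'+(2N-1)P^{N-\frac32}|\Phi|^2 .
\]
Integrate it over symmetric subintervals, for which the boundary terms are non-negative. Since $P\le1$, the Cauchy--Schwarz inequality gives
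\[
\int P^N|N\Phi+\tau\Phi'|^2\ge(N-\tfrac12)^2\int P^{N-1}|\Phi|^2 .
\]
Hence (\ref{fixed}) with $k=0$ is non-negative when $\sigma^2-\kappa^2\le a(2N-1)^2/8N$.
\end{proof}

\section{Pulsations at and near the Mass-Shedding Limit}

We call a compact interval $I\subset(\kappa_*,\infty)$ \emph{regular} if it contains no threshold and no eigenvalue of the limiting star. We assume (A1)--(A3) throughout.

\begin{theorem}\label{t1}
For the limiting star, a compact interval in $(\kappa_*,\infty)$ without thresholds contains only finitely many eigenvalues, counted with multiplicity. Above $\kappa_*$ there is no singular continuous spectrum, and the absolutely continuous spectrum is the half-line that begins at $\max(\sigma_c,\kappa_*)$.
\end{theorem}

In particular, all frequencies above $\kappa_*$, except for a countable set, lie in regular intervals.

\begin{theorem}\label{t2}
Let $I$ be regular. There are $C$ and $\delta_0>0$ with the following property. If $0\le\delta<\delta_0$, and $y(t)$ is a solution of (\ref{lin1})--(\ref{lin2}) with frequencies in $I$, then
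\be
\frac1T\int_{t_0}^{t_0+T}e_n(y(t))\,dt\le C\left(\frac1T+\frac1L\right)\|y\|^2
\label{main}
\ee
for all $t_0$, all $T>0$ and all $0\le n\le L/4$.
\end{theorem}

Let $\mathcal H_c$ be the absolutely continuous subspace of the limiting star for frequencies above $\kappa_*$. It is non-zero by Theorem \ref{t1}.

\begin{corollary}
\begin{enumerate}
\item For $0<\delta<\delta_0$ and $n\le L/4$, every mode with frequency in $I$ has at most a fraction $C(n+1)/L$ of its energy in shells $0,\dots,n$.
\item For $\delta=0$ and $y(0)\in\mathcal H_c$, the energy outside any neighborhood of the equator tends to zero as $t\to\infty$.
\item For $\delta=0$ and every $y(0)$ that is not orthogonal to $\mathcal H_c$,
\[
\limsup_{t\to\infty}\ \frac1t\,\ln\,\operatorname*{ess\,sup}\left(|v|+|w|/c\right)>0 .
\]
These initial data form an open and dense set.
\end{enumerate}
\end{corollary}

\subsection{The energy in one shell}

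For $y$ in the domain of $\cL$ and $f=(\cL-\sigma)y$, put
\be
\epsilon=\|f\|\left(\|y\|+\|f\|\right)+\frac{\|y\|^2}{L},\qquad
\cM=\sum_{n\ge0}e^{-\alpha n/2}e_n(y).
\ee

\begin{lemma}\label{l4}
Let $I\subset(\kappa_*,\infty)$ be a compact interval without thresholds of the limiting star. There is $\beta>0$ such that, for $\sigma\in I$ and small $\delta\ge0$,
\be
e_n(y)\le C\left(\epsilon+e^{-\beta n}\cM\right),\qquad 0\le n\le L/4 .
\label{tail}
\ee
If $\delta=0$ and no channel is open, then also $\|y\|^2\le C(\epsilon+\cM)$.
\end{lemma}

\begin{proof}
For bounded $n$, (\ref{tail}) follows from the definition of $\cM$. For the other $n$ we work on $s_0<s<L/2$, where $\omega(s)\le Ce^{-\alpha s}$. Write $\cE=\cE_u$. By (\ref{weak}) and Lemma \ref{l2},
\be
\int\left[(u_s,\chi_s)+\fa(u,\chi)\right]ds=\int\left[(p,\chi_s)+\langle\varrho,\chi\rangle\right]ds
\label{ode}
\ee
for test functions $\chi$ supported in this range. With $|\cdot|_{-1}$ the norm dual to $|\cdot|_1$, the sources satisfy
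\[
\eta(s):=|p|_0+|\varrho|_{-1}\le C\left(e^{-\alpha s}\cE^{1/2}+f_*(s)\right),\qquad\int f_*^2\,ds\le C\|f\|^2 .
\]
A unit interval of $s$ meets a bounded number of shells. Therefore $\int\cE\,ds\le C(\|y\|^2+\|f\|^2)$, and
\be
\int_s^{L/2}\left(\cE^{1/2}+\eta\right)\eta\,ds'\le C\left(\epsilon+e^{-\alpha s/2}\cM\right).
\label{src}
\ee
By averaging, we can choose $s_1\in(L/3,L/2-1)$ such that
\be
\int_{s_1}^{s_1+1}(\cE+\eta^2)\,ds\le C\epsilon .
\label{good}
\ee
If $\delta=0$, we use instead a sequence $s_1\to\infty$ along which this integral tends to zero. By Lemma \ref{l3}, the $|\lambda_j|$ are bounded away from zero, and the number of open channels is bounded.

\emph{Open channels.} The components of (\ref{ode}) along $Y_j$ satisfy
\[
-(u_j'-p_j)'-k_j^2u_j=\varrho_j .
\]
Put $\Pi_j=|u_j'-p_j|^2+k_j^2|u_j|^2$. Then
\[
\Pi_j'=2\,\mathrm{Re}\left[k_j^2\bar u_jp_j-\overline{(u_j'-p_j)}\,\varrho_j\right],\qquad
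|\Pi_j'|\le C\left(\cE^{1/2}+\eta\right)\eta .
\]
By (\ref{good}), $\Pi_j\le C\epsilon$ at some point of $(s_1,s_1+1)$. Integrating back from that point and using (\ref{src}), we get $\Pi_j(s)\le C(\epsilon+e^{-\alpha s/2}\cM)$ for $s<s_1$. Since $|u_j'|^2+|u_j|^2\le C(\Pi_j+\eta^2)$, this controls the open part of $\cE$ on each unit interval.

\emph{Closed channels.} Let $u^c$ be the remaining part of $u$, so that $\fa[u^c]\ge|u^c|_1^2/C$. Fix $s'<s_1$. Let $\zeta$ be $e^{-\beta|s-s'|/2}$ times a cutoff that falls to zero across $(s_0,s_0+1)$ and $(s_1,s_1+1)$. Take $\chi=\zeta^2u^c$ in (\ref{ode}). For small $\beta\le\alpha/2$, the terms produced by differentiating the exponential can be absorbed. This leaves
\[
\int\zeta^2\cE_{u^c}\le C\int e^{-\beta|s-s'|}\eta^2+Ce^{-\beta s'}\int_{s_0}^{s_0+1}\cE+C\int_{s_1}^{s_1+1}\cE
\le C\left(\epsilon+e^{-\beta s'}\cM\right).
\]
In the last step we used $e^{-\beta|s-s'|}\le e^{-\beta s'}e^{\beta s}$.

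Adding the two parts and using (\ref{vel}) gives (\ref{tail}). If $\delta=0$ and no channel is open, the last argument with $\beta=0$ bounds the whole integral of $\cE$. This gives the final statement.
\end{proof}

\begin{lemma}\label{l5}
Let $I$ be as in Lemma \ref{l4}. Consider a sequence $(\delta_l,\sigma_l,y_l)$ with $\delta_l\to0$, $\sigma_l\in I$, $\cM(y_l)=1$ and $\epsilon_l\to0$, where $\delta_l=0$ is allowed. Then a subsequence converges in energy, away from the equator, to a non-zero eigenvector of the limiting star with eigenvalue in $I$.
\end{lemma}

\begin{proof}
Away from the equator the surfaces are regular level sets that converge in $C^2$. Move points along a fixed axisymmetric vector field transverse to the limiting surface. By the implicit function theorem, this identifies the stars through maps that tend to the identity in $C^1$, and that preserve $H$ near the surface. The coefficients of $Q$ then converge uniformly relative to the weights $\mu$ and $\mu/c^2$, outside each neighborhood of the equator.

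We have $\|f_l\|\to0$ and $e_n(y_l)\le e^{\alpha n/2}$. By Lemma \ref{l1}, along a subsequence, $\sigma_l\to\sigma$ and $w_l\to w$ away from the equator, weakly in $\mathcal V$ and strongly in $L^2(\mu/c^2)$. Let $\zeta$ be a cutoff vanishing near the equator, and test (\ref{weak}) with $\zeta^2(w_l-w)$. Since $G$ is positive, this gives $\int\mu\zeta^2|\nabla(w_l-w)|^2\to0$. By (\ref{vel}), $y_l$ converges in energy on each shell to some $y=(w,v)$.

By (\ref{tail}), the shells $n>n_1$ contribute to $\cM(y_l)$ at most
\[
Ce^{-\alpha n_1/2}(1+\epsilon_l)+e^{-\alpha L_l/8}\|y_l\|^2 ,
\]
and the last term is $O(\epsilon_l)$. Hence $\cM(y)=1$ and $y\neq0$. Also $e_n(y)\le Ce^{-\beta n}$, so $w\in\mathcal V$.

Finally, $Q_\sigma(w,\psi)=0$ for all $\psi$ that vanish near the equator. These functions are dense in $\mathcal V$. Indeed, a cutoff across shell $n$ has gradient at most $C/r\le C/c$, so the error it causes is bounded by the $\mathcal V$-norm of $\psi$ on the shells from $n$ onward. Therefore $\cL y=\sigma y$.
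\end{proof}

\subsection{Time evolution}

\begin{proof}[Proof of Theorem \ref{t2}]
If $I$ is regular, then
\be
\cM\le C\epsilon
\label{Meps}
\ee
for all small $\delta$, all $\sigma\in I$ and all $y$ in the domain of $\cL$. Otherwise a normalized sequence of counterexamples would yield an eigenvalue in $I$, by Lemma \ref{l5}. Lemma \ref{l4} now gives $e_n(y)\le C\epsilon$ for $n\le L/4$.

If the frequencies of $y$ lie in an interval $J\subset I$, we choose $\sigma\in J$. Then $\|f\|\le|J|\,\|y\|$, and so
\be
e_n(y)\le C\left(|J|+1/L\right)\|y\|^2 .
\label{window}
\ee
We may assume $t_0=0$. Take a Schwartz function $\Theta$ with $|\Theta|\ge1$ on $[0,1]$, whose Fourier transform $\hat\Theta$ is supported in $[-1,1]$. The Fourier transform of $\Theta(t/T)y(t)$ at frequency $\tau$ is $T\hat\Theta(T(\tau-\cL))y(0)$. Its frequencies lie in a subinterval of $I$ of length at most $2/T$. Apply Plancherel's theorem, then (\ref{window}), then Plancherel's theorem again:
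\[
\int|\Theta(t/T)|^2e_n(y(t))\,dt\le C\left(\frac1T+\frac1L\right)\int|\Theta(t/T)|^2\,\|y\|^2\,dt .
\]
This is (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\delta=0$. Suppose that a compact interval without thresholds carries infinitely many orthogonal eigenvectors. Normalize them by $\cM=1$. They have $\epsilon=0$, so $e_n\le Ce^{-\beta n}$ uniformly. By Lemma \ref{l5}, a subsequence converges in energy to a non-zero limit, which contradicts orthogonality.

Let $E(J)$ be the spectral projection on an interval $J$ inside a regular interval, and let $1_n$ be the restriction to shell $n$. By (\ref{window}),
\[
\|E(J)1_n\|^2=\|1_nE(J)\|^2\le C|J| .
\]
Vectors supported in single shells span a dense set. So the spectrum is purely absolutely continuous in every regular interval. The remaining frequencies above $\kappa_*$ are countable and cannot carry singular continuous spectrum.

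In a regular interval below $\sigma_c$ no channel is open. The last statement of Lemma \ref{l4} and (\ref{Meps}) give $\|y\|^2\le C\epsilon$, hence $\|y\|\le C\|f\|$. Such an interval contains no spectrum.

Finally let $\sigma>\max(\sigma_c,\kappa_*)$. Take $u=\zeta(s/\ell)e^{ik_0s}Y_0$, where $\zeta\neq0$ is smooth and supported in $(1,2)$, and let $\ell\to\infty$. For the corresponding $w$, the integral $\int\mu|w|^2/c^2$ is comparable to $\ell$. By Lemma \ref{l2},
\[
|Q_\sigma(\psi,w)|\le C\ell^{-1/2}\|\psi\|_{\mathcal V}\qquad\text{for all }\psi\in\mathcal V .
\]
If $\sigma$ were not in the spectrum, we could solve (\ref{weak}) with $g_0=w$ and $g=0$. This would give $\psi$ with $\|\psi\|_{\mathcal V}\le C\ell^{1/2}$ and $Q_\sigma(\psi,w)=\int\mu|w|^2/c^2$. Then $\ell\le C$, a contradiction. So $\sigma$ is in the spectrum. Regular intervals are dense in the half-line, and the absolutely continuous spectrum is closed, so it fills the half-line.
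\end{proof}

\begin{proof}[Proof of the Corollary]
For a mode, $e_n$ does not depend on time. Letting $T\to\infty$ in (\ref{main}) gives part 1.

Now let $\delta=0$. For frequencies in a regular interval, (\ref{main}) gives
\be
\int_{-\infty}^\infty e_n(y(t))\,dt\le C\|y\|^2\qquad\text{for all }n .
\label{smooth}
\ee
The integrand is Lipschitz in $t$, so it tends to zero. Finite sums of such solutions are dense in $\mathcal H_c$, and part 2 follows.

For part 3, normalize $\|y\|=1$. Choose a regular $I$ for which $y_I=E(I)y$ has norm $\nu>0$. Put $T_n=4C(n+1)/\nu^2$, with $C$ from (\ref{smooth}). There is a time $t_n\in[T_n,2T_n]$ at which the energy of $y_I$ in shells $0,\dots,n$ is at most $\nu^4/4$. Split $\nu^2=\langle y(t_n),y_I(t_n)\rangle$ into these shells and the rest. It follows that $y(t_n)$ has energy at least $\nu^2/4$ in the region $r<r_0e^{-n}$.

The integral of $\mu$ over this region is at most $Ce^{-(2N+2)n}$. Hence the essential supremum of $|v|+|w|/c$ at time $t_n$ is at least $\nu e^{(N+1)n}/C$, while $t_n$ is of order $n$. The excluded data form a proper closed subspace.
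\end{proof}

\section{Quasi-radial Modes along a Sequence}

For $\delta>0$ the waveguide has finite length, and the continuum is replaced by closely spaced modes.

\begin{theorem}\label{t3}
Let $\sigma_1<\sigma_2$ range over a compact subset of $(\kappa_*,\infty)$. For small $\delta>0$ the spectrum in $[\sigma_1,\sigma_2)$ is discrete, and the number of modes in this interval is
\be
\frac{K(\sigma_2)-K(\sigma_1)}{\pi}\,\ln\frac1\delta+O(1).
\label{count}
\ee
Here $K$ is computed from the values of $a,b,\kappa$ of the star in question. The remainder is uniform, including at thresholds.
\end{theorem}

\begin{proof}
For $\delta>0$, Lemma \ref{l1} applies to the whole star. So $Q_\sigma$ has discrete eigenvalues relative to $L^2(\mu/c^2)$. By (\ref{vel}) and (\ref{weak}), $\sigma$ is in the spectrum of $\cL$ exactly when $Q_\sigma$ has a kernel, and the multiplicities agree. Direct differentiation gives
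\[
\partial_\sigma Q_\sigma[w]=-\|(w,-iGDw)\|^2 .
\]
The eigenvalues of $Q_\sigma$ therefore decrease strictly, and the number of modes is $\mathrm{ind}\,Q_{\sigma_2}-\mathrm{ind}\,Q_{\sigma_1}$. It remains to show that
\be
\mathrm{ind}\,Q_\sigma=K(\sigma)L/\pi+O(1).
\label{ind}
\ee

\emph{Localization.} Call $s_0<s<L-s_0$ the neck, and take $s_0$ so large that $\omega$ is small there. Choose real cutoffs with $\zeta_1^2+\zeta_2^2+\zeta_3^2=1$, which vary only on the first and last unit intervals of the neck. They are supported in $s\le s_0+1$ (together with the bulk), in the neck, and in $s\ge L-s_0-1$, respectively. Since $\sum\zeta_i\nabla\zeta_i=0$,
\[
Q_\sigma[w]=\sum_iQ_\sigma[\zeta_iw]-\int\mu\,|w|^2\sum_i\nabla\zeta_i\cdot G\nabla\zeta_i .
\]
We distribute the last term among the three pieces. The index of $Q_\sigma$ is then at most the sum of the three indices. It is at least the index of $Q_\sigma$ restricted to the neck.

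On the first and third pieces the forms are bounded below by a positive multiple of $\int(H^N|\nabla w|^2-CH^{N-1}|w|^2)$. The first has bounded index by Lemma \ref{l1}. In the third, divide $x$ and $z$ by $\delta$. Both terms scale by the same factor, the region stays bounded, and $H/\delta^2$ becomes $\frac12[a(x^2-1)-bz^2]$. Lemma \ref{l1} again bounds the index.

\emph{The neck.} By Lemma \ref{l2}, after enlarging the constant in $\omega$, both neck forms lie between the two forms
\[
\int\left[(1\pm\omega)\left(|u_s|_0^2+\fa[u]\right)\pm C\omega|u|_0^2\right]ds ,
\]
with Dirichlet conditions at the ends and $\omega\le1/2$. These separate in the basis $Y_j$. Channels with large $\lambda_j$ are positive, and the number of other channels is bounded. In each of those, the substitution $d\tau=ds/(1\pm\omega)$ gives the operator $-\partial_\tau^2+\lambda_j+W$ on an interval $(0,\ell)$, where
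\[
\ell=L+O(1),\qquad |W|\le C\left(e^{-\alpha\tau}+e^{-\alpha(\ell-\tau)}\right).
\]
Its index is the number of zeros in $(0,\ell)$ of the real solution $X$ of $X''=(\lambda_j+W)X$ with $X(0)=0$.

Put $d=\min(1/k_j,\ell/2)$. Bargmann's bound \cite{Barg} states that a solution of $X''=VX$ vanishing at $0$ has at most $\int_0^d\tau\max(-V,0)\,d\tau$ zeros in $(0,d)$. By Sturm separation, any other solution has at most one more. So $X$ has a bounded number of zeros within distance $d$ of either end.

If $d<\ell/2$, define the Pr\"ufer angle $\varphi$ on $(d,\ell-d)$ by $\tan\varphi=k_jX/X'$. It satisfies
\[
\varphi'=k_j-(W/k_j)\sin^2\varphi,\qquad\int_d^{\ell-d}\frac{|W|}{k_j}\,d\tau\le\frac{Ce^{-\alpha/k_j}}{k_j}\le C .
\]
Since $k_jd\le1$ in all cases, $X$ has $k_jL/\pi+O(1)$ zeros. Summing over $j$ gives (\ref{ind}).
\end{proof}

In every band above $\max(\sigma_c,\kappa_*)$, the mean spacing of the frequencies therefore tends to zero like $1/\ln\delta^{-1}$. This is the limiting form of the crowding seen in \cite{SFK}.

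The decrease of the frequencies also has a definite end. Fix $\sigma_1>\kappa_*$ and number the frequencies upward from it as $\sigma^{(1)}\le\sigma^{(2)}\le\dots$. By (\ref{count}) and Lemma \ref{l3}, $\limsup_{\delta\to0}\sigma^{(n)}\le\max(\sigma_1,\sigma_c)$ for every fixed $n$. If $\sigma_1<\sigma_c$, then $K(\sigma_1)=0$, and (\ref{k0}) gives the explicit bound
\be
\left(\sigma^{(n)}\right)^2\le\kappa^2+\frac{a}{2N+1}\left[N^2+\frac{\pi^2(n+C)^2}{\ln^2\delta}\right]
\ee
for small $\delta$. However high a branch starts, it is carried down to the threshold or below.

\section{Discussion}

At the mass-shedding limit the equatorial edge absorbs acoustic waves. This happens in linear theory, without viscosity or shocks. Just short of the limit the modes are still discrete, but in a regular band none of them keeps a fixed share of its energy in the bulk.

Equations (\ref{epi}) and (\ref{bounds}) locate the threshold in terms of the orbit at the equator. If the metric there is that of Schwarzschild, then $\kappa^2=4\Omega^2(1-3M/R)$ and $a=3\Omega^2(1-2M/R)$. Table \ref{tab} gives the resulting bounds.

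\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline
$M/R$ & $N=1$ & $N=3/2$\\
\hline
$0$ & $2.09$--$2.24$ & $2.23$--$2.39$\\
$0.1$ & $1.76$--$1.90$ & $1.89$--$2.04$\\
\hline
\end{tabular}
\caption{Lower and upper bounds on $\sigma_c/\Omega$ from (\ref{bounds}), rounded outward, for an edge at radius $R$ in the Schwarzschild metric of mass $M$.}
\label{tab}
\end{table}

For the $N=3/2$ sequence of \cite{SFK}, the last tabulated frequency of the fundamental quasi-radial mode in \cite{YE} is about 3.2 times the limiting rotation frequency. For the $N=1$ model BU9 of \cite{SAF} the ratio is about 2.7. The Schwarzschild values are only approximate for these stars, but they indicate that even the fundamental mode lies inside the continuum.

The exponential growth in part 3 of the Corollary means that linear theory cannot remain valid near the edge. It suggests a linear origin for the surface shocks found in \cite{SAF}, although we have not proved that shocks form. The approach to the limit is logarithmic, so our results are consistent with the sharp frequencies found at moderate rotation. They also suggest that, at the limit, part of the damping and of the grid dependence seen in simulations is physical.

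Several restrictions remain. We have treated linear perturbations of uniformly rotating barotropes in a fixed spacetime, at frequencies above the inertial range. Assumptions (A2) and (A3) are verified here for Roche sequences and assumed for self-gravitating ones. The constant in (\ref{main}) comes from a compactness argument, so we do not obtain the damping time of an individual mode. Finally, we have not excluded isolated eigenvalues inside the continuum, and a particular mode could survive as one of them. Computing the damping times, and including the metric perturbations, are the natural next steps.

\end{document}
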